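\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tC}{\widetilde{\mathrm{C}}}
\newcommand{\eps}{\epsilon}

\title{The Five Sectors of the Scattering Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For four-dimensional kinematics, the solutions to the scattering equations of $n$ points on a line fall into $n-3$ helicity sectors. We determine the sectors for $n$ points in $\PP^{k-1}$, over the spinor-helicity variety. For all $3\le k\le n-3$ there are exactly five. Four of them are the known rational solutions. All other solutions are conjugate to each other, and none is expressible by radicals. The case $k=3$ was conjectured by El~Maazouz, Pfister and Sturmfels.
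\end{abstract}

\section{Introduction}

Let $\lambda$ and $\mu$ be $k\times n$ matrices of rank $k$ whose product $\lambda\mu^T$ has rank at most $k-2$. Their row spaces $(V,W)$ form a point of the \emph{spinor-helicity variety} $\SH=\SH(k,n,k-2)$ of \cite{EPS}. We write $\langle I\rangle$ and $[I]$ for the maximal minors of $\lambda$ and $\mu$, and $s_I=\langle I\rangle[I]$ for the Mandelstam invariants. Let $X=X(k,n)$ be the moduli space of $n$ points in linearly general position in $\PP^{k-1}$, with Pl\"ucker coordinates $p_I$. The \emph{scattering equations} of Cachazo, Early, Guevara and Mizera \cite{CEGM} ask for the critical points on $X$ of the potential
\[
L\,=\,\sum_{I}s_I\log p_I .
\]
As $(V,W)$ varies, these sweep out the \emph{lifted scattering correspondence} $\tC\subset\SH\times X$. A \emph{sector} is an irreducible component of $\tC$ that dominates $\SH$. Equivalently, it is an orbit of the monodromy group on the solutions. In this paper we find all sectors.

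Four solutions were discovered in \cite[Section 5]{CEGM}. Two of them are the configurations $V$ and $W$. For the other two, consider the planes $V'=V\cap W^\perp$ and $W'=W\cap V^\perp$. These define configurations on $\PP^1$, and the Veronese map $\nu$ takes them to solutions $\nu(V')$ and $\nu(W')$. We write $\Ver\subset X$ for the image of $\nu$.

\begin{example}[$k=3,n=6$]
There are $26$ solutions. Let the sixth particle become soft, by scaling its columns in $\lambda$ and $\mu$ to zero. The first five points then tend to $V$ or to $W$, and in each case there are $13=1+1+11$ positions for the sixth point. We shall see that the two groups of $11$ belong to the same sector. Thus $26=1+1+1+1+22$.
\end{example}

Our main result says that nothing new appears for larger $k$ and $n$.

\begin{theorem}\label{thm:main}
Let $3\le k\le n-3$. For general $(V,W)\in\SH$, the scattering equations have $|\chi(X)|$ distinct solutions, and these form exactly five sectors. Four sectors are the solutions $V,W,\nu(V'),\nu(W')$. The fifth sector has degree $|\chi(X)|-4$, and none of its solutions is expressible by radicals over the function field of $\SH$.
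\end{theorem}

\begin{corollary}\label{cor:mandelstam}
For $3\le k\le n-3$, the scattering correspondence over the Mandelstam variety $\mathrm{M}(k,n,k-2)$, which is the closure of the image of $\SH$ under $s$, has exactly three dominant components.
\end{corollary}

For $k=2$, and dually for $k=n-2$, there are $n-3$ sectors, and their degrees are Eulerian numbers \cite{ARS,CHY,Lam}. This splitting underlies the formulas for amplitudes of given helicity, and it prompted the search for higher analogues in \cite{CEGM}. El~Maazouz, Pfister and Sturmfels \cite[Conjecture 6.8]{EPS} predicted the counts five and three for $k=3$, and they checked $n=6,7,8$ by numerical monodromy. We prove their conjecture for all $n$, and we settle the question for all $k$. The Euler characteristics in \cite{ABF} give the degrees $22$, $1268$, $188108$ and $74570396$ for the fifth sector when $k=3$ and $n=6,7,8,9$.

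\begin{remark}
As in the computations of \cite{EPS}, only dominant components are counted. This restriction is necessary. For $k=3$, all $s_I$ vanish if the last column of $\mu$ is zero and the first $n-1$ columns of $\lambda$ have rank two. That locus has codimension $n-2\le\dim X$ in $\SH$, and its product with $X$ lies in $\tC$.
\end{remark}

The standard tool for $k=2$ is induction by soft limits \cite{CHY,EPS}. For $k\ge3$ this runs into the \emph{singular solutions} of Cachazo, Umbert and Zhang \cite{CUZ}, which leave $X$ in the limit. They are governed by matroid strata \cite{ABF}, and even their number is unknown in general. Our proof does not classify them. It rests on the identity $\sum s_I\,d\log p_I=0$, which holds along every sector. For a singular solution, this identity forces a pole where the Lagrange multipliers of its stratum vanish. The same sector must then contain a less singular solution.

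In Section~\ref{sec2} we show that every sector, other than the four known ones, remains nontrivial in some limit to $X(3,6)$. Section~\ref{sec3} develops soft limits and the argument just described. In Section~\ref{sec4} we treat six points in the plane, with critical points taken on arbitrary subvarieties. Section~\ref{sec5} studies the equations for the remaining particles, and Section~\ref{sec6} completes the proof. No machine computation is used.

\section{Branches and Minors}\label{sec2}

Throughout, \emph{general} means outside a countable union of proper subvarieties. We use two symmetries freely. One swaps $V$ and $W$. The other is Gale duality, which replaces $V,W,p$ by their orthogonal complements and preserves $L$ and $\Ver$. Since $k+2$ points lie on a unique rational normal curve, we have:
\begin{equation}\label{eq:twodel}
\text{if $n\ge k+4$ and two one-point deletions of $p$ lie in $\Ver$, then $p\in\Ver$.}
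\end{equation}

Let $\OO\subset\SH$ be the open set where $V'$ and $W'$ have dimension two. It is an orbit of $\mathrm{GL}_n$ with connected stabilizers. The diagonal torus $T$ fixes all $s_I$. At a point of $\OO$, write
\[
\CC^n=A_1\oplus A_2\oplus A_3\oplus A_4,\qquad V'=A_1,\quad V=A_1+A_2,\quad W^\perp=A_1+A_3 .
\]
A \emph{line of type} $ab\in\{12,13,24,34\}$ is the orbit of the group $\mathrm{SL}_2$ acting on one basis vector of $A_a$ and one of $A_b$. It is a copy of $\PP^1$. Along it, one of $V,W$ and one of $V',W'$ move linearly, and the other two are fixed. The groups of types $12$ and $34$, together with the stabilizer of the point, generate the stabilizer of $V$. Hence an algebraic function that is constant along these lines depends only on $V$. The same holds for $W,V',W'$ and the two types that fix them. A function constant along all four types is constant.

\begin{lemma}\label{lem:prime}
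Let $k=3$ and $n\in\{5,6\}$. The divisor on $\OO$ of a nonzero linear form in $s$ is prime, unless the form is a multiple of some $\langle I\rangle[I]$ or of a product of corresponding Pl\"ucker coordinates of $V'$ and $W'$. Hence two non-proportional forms have no common component.
\end{lemma}

\begin{proof}
Let $n=6$; the case $n=5$ is the same with $A_3=0$. The Picard group of $\OO$ is generated by the characters of the stabilizer, hence by the hyperplane classes of $V,W,V',W'$. So the degrees of an effective divisor on the four types of lines form a nonnegative $2\times2$ matrix $(a_r+a'_{r'})$, with rows labeled by $V,W$ and columns by $V',W'$. The divisor is a union of lines of any type on which it has degree zero. For our linear form all entries are $1$. A proper summand therefore has a row or column of zeros and one of ones. It is thus a hyperplane section pulled back from one of the four Grassmannians. Being $T$-invariant, it is defined by a Pl\"ucker coordinate. Comparing $T$-weights gives the claim.
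\end{proof}

The first assertion below is due to \cite{CEGM}.

\begin{lemma}\label{lem:ver}
The points $V,W,\nu(V'),\nu(W')$ solve the scattering equations. If $3\le k\le n-3$, then the last two are the only sectors contained in $\OO\times\Ver$.
\end{lemma}

\begin{proof}
At $p=V$ we have $dL=\sum[I]\,dp_I=d\det(p\mu^T)$. This vanishes since the corank is two.

Let $p=\nu(x)$. Fix $i$ and put $x_i=\infty$. Moving the $i$th point in the direction $(1,t,\dots,t^{k-1})$ changes $\log p_I$ by $\prod_{l\in I\setminus i}(t-x_l)$. Let $v_0,\dots,v_{k-2}$ and $w_0,\dots,w_{k-2}$ be bases for the vectors in $V$ and $W$ that vanish at $i$. We take $v_0\in V'$, $w_0\in W'$, and the others biorthogonal. By Cauchy--Binet, the equations for the $i$th point say that $\det\bigl((t-x)v_a\cdot w_b\bigr)=0$ for all $t$. For $x=V'$, the row $a=0$ is zero, so $\nu(V')$ is a solution.

Conversely, the two top coefficients in $t$ give
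\[
xv_0\cdot w_0=0\qquad\text{and}\qquad\sum_{a=1}^{k-2}(xv_0\cdot w_a)(xv_a\cdot w_0)=0 .
\]
The first is the scattering equation for $k=2$. So $x$ is algebraic over $(V',W')$, and we may vary $V$ and $W$ with $x$ fixed. Then $\sum_{a\ge1} v_a\otimes w_a$ runs over the projections of rank $k-2$ on the $(n-4)$-dimensional space $W'^\perp/V'$. These span all endomorphisms. Hence one of the functionals $w\mapsto xv_0\cdot w$ and $v\mapsto xv\cdot w_0$ is zero. This means $xv_0\in V'+\CC e_i$ or $xw_0\in W'+\CC e_i$, that is, $x=V'$ or $x=W'$.
\end{proof}

Limits of sectors need not be sectors, so we enlarge our class of objects. A \emph{branch} is an irreducible closed subvariety $Z\subset\OO\times X$, dominant and generically finite over $\OO$, on which
\[
\omega\,=\,\sum_I s_I\,d\log p_I
\]
pulls back to zero. Its \emph{support} $S$ is the closure of its image in $X$. The condition on $\omega$ says that $Z$ parametrizes critical points of $L|_S$. In particular, $Z$ is $T$-invariant. We write $Z_V,Z_W$ for the graphs of $V,W$. A branch is \emph{exceptional} if it is $Z_V$ or $Z_W$, or if $S\subseteq\Ver$.

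\begin{lemma}\label{lem:res}
Suppose $\phi+\sum f_a\,d\log g_a=0$ on a normal variety or analytic germ, where the $1$-form $\phi$ and the functions $f_a$ are regular and the $g_a$ are nonzero and meromorphic.
\begin{itemize}
\item[(a)] On each prime divisor $D$ we have $\sum\mathrm{ord}_D(g_a)f_a=0$.
\item[(b)] If all $f_a$ vanish on a subvariety $R$, then $\phi$ pulls back to zero on $R$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take the residue. For (b), pass to a divisor dominating $R$ in the normalized blow-up, with local equation $\tau$. Then $f_a\,d\log g_a$ is a regular multiple of $d\tau$ plus a multiple of $\tau$.
\end{proof}

For a point of $X$ over a discretely valued field, the vector $\alpha=(\mathrm{val}\,p_I)$ is \emph{tropical}: in each three-term Pl\"ucker relation, the minimum is attained twice. The point has a limit in $X$ if and only if $\alpha$ is \emph{trivial}, meaning that all three terms always tie. Equivalently, $\alpha_I=\sum_{l\in I}a_l$. If $\alpha$ is tropical and nontrivial, then $-\alpha$ is not tropical. We call $s$, or a point of $\OO$, \emph{resonant} if $\alpha\cdot s=0$ for some nontrivial integer tropical vector $\alpha$.

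By Lemma~\ref{lem:res}(a), critical points can leave $X$ only over resonant data; this principle is familiar from \cite{Huh,SV}. The only linear forms in $s$ that vanish on $\SH$ are the trivial ones \cite[Proposition 4.1]{EPS}. So a general point of $\OO$ is not resonant, and every sector is a branch. The critical points for all $s$ form a vector bundle over $X$, which is finite and flat near non-resonant $s$. Its degree is $|\chi(X)|$ by \cite[Theorem 1]{Huh}. This is therefore the number of our solutions, counted with multiplicity.

A \emph{minor of type} $(k_0,n_0)$ is a partition $[n]=H\sqcup C\sqcup J$ with $|C|=n_0$ and $|H|=k-k_0$. We call $C$ the \emph{core}. Contracting $H$ and deleting $J$ defines a map $\pi:X\to X_0=X(k_0,n_0)$. The corresponding orbit $\OO_0$ embeds in $\OO$ by adding $\CC^H$ to both subspaces. On $\OO_0$, all $s_I$ vanish except those of the minor. For a branch $Z$, let $\hat Z$ be the closure of its image in $\OO\times X_0$.

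By Lemma~\ref{lem:res}(a), applied to curves in $Z$, the map $\hat Z\to\OO$ is proper near each non-resonant point of $\OO_0$. There it is finite, and also open since $\OO$ is smooth. By part (b), the form $\omega$ of the minor vanishes on every subvariety of $\hat Z\cap(\OO_0\times X_0)$. So the components of this intersection that have points over non-resonant data are branches. We call them the \emph{limits} of $Z$.

\begin{theorem}\label{thm:limit}
Let $3\le k\le n-3$. Every non-exceptional branch has a non-exceptional limit on some minor of type $(3,6)$.
\end{theorem}

\begin{proof}
Fix a minor of type $(3,6)$ on which all limits of $Z$ are exceptional. We claim that one of
\begin{equation}\label{eq:types}
\pi(p)=\pi(V),\qquad\pi(p)=\pi(W),\qquad\pi(p)\in\Ver
\end{equation}
holds identically on $Z$. A general line $\ell\subset\OO_0$ avoids any given subsets of codimension two. By Lemma~\ref{lem:prime}, it therefore has the following property:
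\begin{itemize}
\item[($*$)] If two integer tropical vectors $\alpha,\alpha'$ assign valuations of opposite signs to a unit on $X_0$, then $\alpha\cdot s$ and $\alpha'\cdot s$ have no common zero on $\ell$.
\end{itemize}

Suppose first that all limits are supported in $\Ver$. The equation of $\Ver$ is $\Theta=1$, where $\Theta=p_{123}p_{145}p_{246}p_{356}/(p_{124}p_{135}p_{236}p_{456})$. Let $G\subset\OO\times\PP^1$ be the closure of the graph of $\Theta|_Z$. If $\Theta$ is not constant over general lines of some type, then $G$ meets $\ell\times\{0\}$ for every line $\ell$ of that type. Take $\ell$ general in $\OO_0$, and let $(b,0)$ be an intersection point. The only value of $\Theta$ over general points of $\ell$ is $1$, so $G\to\OO$ is not open at $(b,0)$. Hence $G$ contains $\{b\}\times\PP^1$. Curves in $Z$ approaching $(b,0)$ and $(b,\infty)$ now contradict ($*$), by Lemma~\ref{lem:res}(a). So $\Theta$ is constant on $Z$, and equal to $1$.

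Suppose next that $Z_V$ is a limit. Let $\ell\subset\OO_0$ be a general line of type $12$ or $34$, and let $q\in X_0$ be the constant value of $V$ on it. The fibers of $\hat Z$ over $\ell$ are finite. Indeed, a curve in a fiber would carry a nonconstant cross ratio, and the residues of $\omega$ at a zero and a pole would contradict ($*$). So all components of $\hat Z\cap(\ell\times X_0)$ dominate $\ell$ and lie in limits. None of them meets $\ell\times\{q\}$ except this curve itself. For $q\notin\Ver$, and the locus where $W$ is torus-equivalent to $V$ has codimension three, since $t\mapsto\lambda\,\mathrm{diag}(t)\lambda^T$ is an isomorphism onto the symmetric $3\times3$ matrices.

Choose a small ball $U$ around $q$. For lines $\ell'\subset\OO$ close to $\ell$, the set $\hat Z\cap(\ell'\times U)$ is compact and covers $\ell'$. Its image in the affine variety $X_0$ is finite. So $\pi(p)$ is constant along lines of types $12$ and $34$ on an open piece of $Z$, and hence on all of $Z$. Thus the fiber of $\hat Z$ depends only on the $T$-orbit of $V$. The closure of that orbit contains $\CC^H\oplus V_0$, where $V_0$ represents $\pi(V)$. By openness at $\OO_0$, the fiber contains $\pi(V)$. This proves the claim.

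Now assume that each minor of type $(3,6)$ satisfies one of (\ref{eq:types}). Two of the seven deletions of a minor of type $(3,7)$ satisfy the same alternative. Then so do all seven, by (\ref{eq:twodel}) or because two deletions determine a configuration. The dual statement holds for type $(4,7)$. Hence the alternative is the same for all minors, and $Z$ is exceptional, again by (\ref{eq:twodel}) and its dual.
\end{proof}

\section{Soft Limits}\label{sec3}

Fix a minor. We let the particles $j\in J$ become soft, and the particles $i\in H$ become hard in the dual sense of \cite{GG}. Represent $V,W,p$ by
\[
\lambda=\begin{pmatrix}0&\lambda_C&\lambda_J\\ \mathrm{Id}&\lambda_H&x\end{pmatrix},\qquad
\mu=\begin{pmatrix}0&\mu_C&\mu_J\\ \mathrm{Id}&\mu_H&y\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&\sigma_C&\sigma_J\\ \mathrm{Id}&\sigma_H&c\end{pmatrix}.
\]
We write $\lambda_i$ for the rows of $\lambda_H$ and $\lambda_j$ for the columns of $\lambda_J$, and similarly for $\mu$ and $\sigma$. In $\lambda$ and $\mu$, multiply column $j$ by $\eps_j$, and multiply row $i$, outside the identity block, by $\eps_i$. The \emph{chart} $\BB$ consists of the triples $(\lambda,\mu,\eps)$ whose rescaled pair lies in $\OO$.

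On the special fiber $\BB_0=\{\eps=0\}$, the pair $(\lambda_C,\mu_C)$ lies in $\OO_0$ and all other entries are free. Since $(\lambda_C,\mu_C)\mapsto\lambda_C\mu_C^T$ is a submersion, $\BB$ is smooth over the $\eps$-space along $\BB_0$. Where all $\eps_l$ are nonzero, $\BB\to\OO$ is smooth with irreducible fibers. We transfer subvarieties to $\BB$ by pulling back to this open set and taking closures.

The \emph{class} of a $k$-set $I$ is $N(I)=(H\setminus I)\cup(J\cap I)$. We have $s_I=\eps_{N(I)}t_I$, where $\eps_N=\prod_{l\in N}\eps_l^2$ and $t_I$ is the product of the two unscaled minors. Normalize $\sigma$ in the usual way: $k_0$ columns in $C$ complete the identity matrix, and the remaining entries in the first row and in one more column of $C$ equal $1$. The other entries $\sigma_e$ are coordinates on $X$, and each is some $\pm p_I$. They come in \emph{blocks} $\sigma_C,\sigma_i,\sigma_j,c_{ij}$, of classes $\emptyset,\{i\},\{j\},\{i,j\}$. The minor $p_I$ involves only blocks whose class is contained in $N(I)$. Therefore
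\begin{equation}\label{eq:eta}
\omega=\sum_e\eps_{N(e)}\,\eta_e\,d\sigma_e,\qquad\text{where}\quad
\eta_e|_{\BB_0}=g_e:=\sum_{N(I)=N(e)}t_I\,\frac{\partial\log p_I}{\partial\sigma_e},
\end{equation}
and the $\eta_e$ are regular on $\BB\times X$. The \emph{own parameters} of a block are the entries of $\lambda$ and $\mu$ in the same position.

A point $(b,q)\in\BB_0\times X$ is an \emph{anchor} if $g(b,q)=0$ and $g(\cdot,q)$ is a submersion at $b$. There, $(\eps,\sigma,\eta)$ is part of a local coordinate system. So an anchor lies on a unique component of $\tC$, and on a unique component of the fiber $F_q\subset\OO$ of $\tC$ over $q$. Giving small nonzero values to some $\eps_l$, while keeping $\eta=0$, \emph{deforms} an anchor to anchors of the larger minor whose core includes these particles.

\begin{lemma}\label{lem:conic}
Suppose a branch $Z$ with support $S$ contains an anchor $P$. There are general points $q\in S$ such that, in a polydisc around $P$, the branch contains all $(b,q)$ with $\prod\eps_l\ne0$ for which $q$ is a critical point of $L|_S$.
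\end{lemma}

\begin{proof}
Take a general point $(b,q)$ of $Z$ in the polydisc. The fiber of $Z$ over $q$ has codimension $\dim S$ in $\BB$. It lies in the stated set, which is a connected manifold of the same codimension, since its equations are linear in $\eta$.
\end{proof}

To produce anchors, we restore the blocks one at a time. Put $\eps_l=\eps^{2^l}$, and order the classes $\emptyset=N_0,N_1,N_2,\dots$ by the degree of $\eps_N$. Let $Y_m$ be the space of the blocks of classes $N_0,\dots,N_m$, with the conditions $p_I\ne0$ for all $I$ in these classes. Thus $Y_0=X_0$, and the last $Y_m$ is $X$. Set $\omega_m=\sum_{N(I)=N_m}t_I\,d\log p_I$. Applying (\ref{eq:eta}) to $\sum_{r\le m}\eps_{N_r}\omega_r$ defines functions $\eta_e$ on $\BB\times Y_m$, with the same restrictions $g_e$. It also defines anchors of \emph{level} $m$.

Let $z$ be a subset of the coordinates on $Y_m$. Call the others $u_f$, and write $\xi_f$ for their functions $\eta_f$. A \emph{slice} of a branch $Z$ is a general fiber $Z^*$ of $z$ on $Z\subset\BB\times X$, where we assume that $z$ is dominant. Let $Z^*_m$ be the closure of its image in $\BB\times Y_m$. The slice is \emph{pinned} at an anchor $P=(b,q)$ of level $m$ if $P\in Z_m^*$ and, near $P$,
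\[
Z_m^*\cap\{\eps=0,\ \xi=0\}\ \subseteq\ F\times\{q\},\qquad\text{where }F=\{g(\cdot,q)=0\}\subset\BB_0 .
\]
A nonzero vector $\alpha=(\mathrm{val}\,p_I)_{N(I)=N}$ is \emph{admissible of class} $N$ if it comes from a valuation that vanishes on all $p_I$ of earlier classes. We put $t(\alpha)=\sum\alpha_It_I$.

\begin{proposition}\label{prop:lift}
Let $Z^*$ be pinned at $P=(b,q)$. Assume $t(\alpha)\ne0$ at $b$ for all admissible $\alpha$ of class $N_{m+1}$. Then $Z^*_{m+1}\to Z^*_m$ is finite and surjective near $P$. Each local component of $Z^*_{m+1}\cap\{\eps=\xi=0\}$ maps onto the germ of $F\times\{q\}$, and $\omega_{m+1}$ vanishes on it. If $m=0$, then $\omega_1$ vanishes on all nearby sets $\{\eps=0,\ \xi=\mathrm{const}\}$ in $Z_1^*$.
\end{proposition}

\begin{proof}
Normalize $Z_m^*$ in the function fields of $Z^*$, and let $\tilde Z$ be the germ at a point over $P$. Translate so that $u=0$ at $q$. Choose functions $\beta$ that are local coordinates on $F$ centered at $b$. Then $(\eps,\xi,\beta)$ is a list of $\dim\tilde Z$ functions with an isolated common zero. So it defines a finite surjective map on $\tilde Z$. Let $w$ be the degree of $\eps_{N_{m+1}}$, and let $w_f<w$ be that of $\eps_{N(f)}$. Since $z$ is constant, the identity $\omega=0$ reads
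\begin{equation}\label{eq:key}
\sum_f\eps^{w_f}\xi_f\,du_f\,+\,\eps^w\omega_{m+1}\,+\sum_{r>m+1}\eps_{N_r}\omega_r\,=\,0 .
\end{equation}
Let $D$ run over the components of $\{\eps=0\}$ in $\tilde Z$, with valuations normalized by $v_D(\eps)=1$. At a general point of $D$, we use $\xi$, $\beta$ and a root of $\eps$ as coordinates.

We first show that $\tilde u_f=u_f/\eps^{w-w_f}$ is holomorphic. Otherwise $\rho=\min_{D,f}(w_f+v_D(u_f))$ is less than $w$. The functions $\eps^{w_f-\rho}u_f$ are bounded, by normality. Let $\bar u_f$ be their restrictions to $D$. Evaluating (\ref{eq:key}) on $\partial/\partial\xi_e$ and on $\eps\,\partial/\partial\eps$ gives
\[
\sum_f\xi_f\frac{\partial\bar u_f}{\partial\xi_e}=0\qquad\text{and}\qquad\sum_f(\rho-w_f)\,\xi_f\bar u_f=0 .
\]
By the first equation, $\bar u$ is the $\xi$-gradient of $\sum\xi_f\bar u_f$. So this sum is homogeneous of degree one in $\xi$, and $\bar u_f$ has degree zero. The coefficients of the minimal polynomial of $\bar u_f$ are holomorphic at $\xi=0$, so $\bar u_f$ does not depend on $\xi$. The second equation now gives $\bar u_f=0$ unless $w_f=\rho$. In that case $\bar u_f=u_f|_D$ vanishes at $\xi=0$, since the slice is pinned. Hence all $\bar u_f$ vanish on all $D$, contradicting the choice of $\rho$.

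Next, put $\Psi=\sum(w-w_f)\xi_f\tilde u_f$. Evaluating (\ref{eq:key}) on $\eps\,\partial/\partial\eps$, now at order $w$, gives
\begin{equation}\label{eq:pole}
\Psi+t(\alpha)=0\ \text{ on }D,\qquad\text{where }\alpha=(v_D(p_I))_{N(I)=N_{m+1}} .
\end{equation}
Since $\Psi$ vanishes at the center of the germ, our hypothesis forces $\alpha=0$. For any other prime divisor through the center, Lemma~\ref{lem:res}(a) shows that its vector $\alpha$ satisfies $t(\alpha)=0$ at $b$. So again $\alpha=0$. Hence the $p_I$ of class $N_{m+1}$ are units on $\tilde Z$. Thus $\tilde Z$ maps to $\BB\times Y_{m+1}$, and the first assertion follows.

The components of $\{\eps=\xi=0\}$ in $\tilde Z$ have dimension $\dim F$, so they cover the germ of $F$. By (\ref{eq:pole}), $\Psi$ vanishes on $\{\eps=0\}$. Divide (\ref{eq:key}) by $\eps^w$ and apply Lemma~\ref{lem:res}(b). This shows that $\omega_{m+1}+\sum\xi_f\,d\tilde u_f$ vanishes on every subvariety of $\{\eps=0\}$. The sum disappears where $\xi=0$. If $m=0$, then $\Psi=w\sum\xi_f\tilde u_f$, so the sum disappears wherever $\xi$ is constant.
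\end{proof}

We call the components in Proposition~\ref{prop:lift}, or their Zariski closures, \emph{relative branches}. Each has a support $S$ in the fiber of $Y_{m+1}$ over $q$, and it parametrizes zeros of $\omega_{m+1}|_S$. At level $0$ we use the same name for the limits of $Z$.

\begin{lemma}\label{lem:pin}
Let $P^+=(b,q^+)$ be an anchor of level $m+1$ lying over a point where Proposition~\ref{prop:lift} applies, or let it be a non-resonant anchor of level $0$. Suppose that $P^+$ lies on a relative branch, that all relative branches through it have the same support $S$, and that $q^+$ is general in $S$. Then some slice of $Z$, chosen independently of $b$, is pinned at $P^+$.
\end{lemma}

\begin{proof}
Add to $z$ some coordinates of the new block that are local coordinates on $S$, and fix their values at $q^+$. These values are general, so slicing commutes with taking the closure of the image. The equations $\eps=0$ and the old $\xi=0$ confine us to the relative branches. There, the new $z$ determine $q^+$. The new block of $g$ is conormal to $S$, so it vanishes when the new $\xi$ do.
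\end{proof}

\section{Six Points in the Plane}\label{sec4}

We begin with the equations $g=0$ for a minor of type $(2,4)$. The equation $g_\emptyset=0$ is a submersion, and it says that $\sigma_C$ has the common cross ratio of $\lambda_C$ and $\mu_C$. We identify all three with the matrix with columns $(1,z_l)$, and we set $f(z)=\prod_{l\in C}(z-z_l)$. The weights of the six pairs $B=\{l,l'\}\subset C$ are then $s_B=(z_l-z_{l'})^2/(f'(z_l)f'(z_{l'}))$. For a soft particle with $\lambda_j=(1,a)$, $\mu_j=(1,a')$, $\sigma_j=(1,z)$, we find
\[
g_j=\sum_l\frac{(z_l-a)(z_l-a')}{f'(z_l)(z-z_l)}=\frac{(z-a)(z-a')}{f(z)} .
\]
The dual formula holds for hard particles, with rows taken modulo the row space of the core. We say that $l\in H\cup J$ has \emph{sign} $+$ if $\lambda_l\propto\sigma_l$, and \emph{sign} $-$ if $\mu_l\propto\sigma_l$.

For $i\in H$ and $j\in J$, let $\hat x_B=x_{ij}-\lambda_i|_B\,\lambda_B^{-1}\lambda_j$ be the Schur complement, and define $\hat y_B,\hat c_B$ from $\mu,\sigma$ in the same way. Then
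\begin{equation}\label{eq:gij}
g_{ij}=\sum_Bs_B\,\frac{\hat x_B\,\hat y_B}{\hat c_B}.
\end{equation}
The map $(x_{ij},\lambda_i\otimes\lambda_j)\mapsto\hat x$ is an isomorphism onto the hyperplane $\mathcal T=\{\sum s_B\hat x_B=0\}$ in $\CC^6$, which is a tangent space to the Pl\"ucker quadric. We view (\ref{eq:gij}) as a symmetric bilinear form on $\mathcal T$. It has $\hat c$ in its kernel. Let $U_i,U_j\subset\mathcal T$ be the three-dimensional subspaces given by $\lambda_i=\sigma_i$ and by $\lambda_j=\sigma_j$. Both contain $\hat c$ and $\mathbf 1=(1,\dots,1)$. We say that $(i,j)$ is \emph{on the conic} if the minor of type $(3,6)$ with core $C\cup\{i,j\}$ lies in $\Ver$.

\begin{lemma}\label{lem:four}
\begin{itemize}
\item[(a)] For signs $(+,+)$, scaled so that $\lambda_i=\sigma_i$ and $\lambda_j=\sigma_j$, we have $g_{ij}=(x_{ij}-c_{ij})\,h(\hat y)$ for a nonzero linear form $h$ on $\mathcal T$.
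\item[(b)] For signs $(+,-)$, the form $g_{ij}$ is a pairing between $U_i/\hat c$ and $U_j/\hat c$. It is nondegenerate off the conic, and it vanishes to order exactly one on the conic.
\item[(c)] Off the conic, $h(\hat y)$ is an irreducible polynomial in $(y_{ij},\mu_i,\mu_j)$. Its zero set dominates both the $\mu_i$-plane and the $\mu_j$-plane.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $\hat x=\hat c+(x_{ij}-c_{ij})\mathbf 1$, so $h=g_{ij}(\mathbf 1,\cdot)$. This is nonzero as $\hat c$ is not constant.

For (b), let $\gamma$ and $\pi$ be the product and the sum of the two $z_l$ with $l\in B$. A bar refers to the complementary pair. Let $e_1,\dots,e_4$ be the elementary symmetric functions of the $z_l$. The three numbers $\theta=\gamma+\bar\gamma$ are the roots of the resolvent cubic
\[
R(w)=(w^2-4e_4)(w-e_2)+e_1e_3w-e_3^2-e_1^2e_4,\qquad\text{and}\qquad s_B=-1/R'(\theta).
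\]
Choose the coordinate $z$ so that $\sigma_i=(-z_l^2)_l$ and $\sigma_j$ is $(1,0)$ or $(0,-1)$. Linear interpolation of $z^2$ and $z^3$ gives the following data, where $c=c_{ij}$ and $\hat c_B\hat c_{\bar B}=a(w-\theta)$:
\[
\begin{array}{c|ccccc}
\sigma_j&\hat c&\text{basis of }U_i/\hat c&\text{basis of }U_j/\hat c&a&w\\ \hline
(1,0)&c-\gamma&1,\ \pi&1,\ \gamma\bar\pi&c&c+e_4/c\\
(0,-1)&c-\pi&1,\ \gamma&1,\ \bar\gamma&1&c^2-e_1c+e_2
\end{array}
\]
The pair $(i,j)$ is on the conic precisely when $a=0$. If $\phi_B\hat c_{\bar B}+\phi_{\bar B}\hat c_B=M(\theta)$ with $\deg M\le2$, then $\sum s_B\phi_B/\hat c_B=-M(w)/(aR(w))$ by partial fractions. So the Gram matrices in the two cases are $-1/(aR(w))$ times
\[
\begin{pmatrix}2c-w&ce_3-e_1e_4\\ ce_1-e_3&(e_2-w)(cw-2e_4)\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}2c-e_1&(c-e_1)w+e_3\\ cw-e_3&e_4(2c-e_1)\end{pmatrix}.
\]
Both matrices have determinant $-aR(w)$. Since $a^3R(w)=\prod\hat c_B$, the Gram determinant is $-a^2/\prod\hat c_B$. In the first case, the whole Gram matrix vanishes at $c=0$. This proves (b).

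Part (c) is clear if $h(\mathbf 1)\ne0$. Otherwise $h$ is a bilinear form in $(\mu_i,\mu_j)$ that vanishes at $(\sigma_i,\sigma_j)$. By (b), it is nonzero on $U_i$ and on $U_j$, so it has rank two.
\end{proof}

\begin{corollary}\label{cor:simple}
For $3\le k\le n-3$, the four solutions $V,W,\nu(V'),\nu(W')$ are distinct and simple, and so are their limits in any chart.
\end{corollary}

\begin{proof}
It suffices to treat type $(2,4)$. The limit of $V$ has all signs $+$ and $c=x$. The limit of $\nu(W')$ has sign $+$ on $H$ and $-$ on $J$, with all pairs on the conic. The system $g=0$ is triangular, and these are simple roots by Lemma~\ref{lem:four}.
\end{proof}

We next add a soft particle $j$ to a core of type $(3,5)$ or $(3,6)$. Write $\lambda,\mu,\sigma$ for its three columns, and use round brackets for minors of the configuration. Its equations are
\[
E_\tau(\lambda,\mu)=\sum_{B\in\binom C2}\langle\lambda B\rangle[\mu B]\,\frac{(\tau B)}{(\sigma B)}=0\qquad\text{for all }\tau\in\CC^3/\sigma .
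\]
The two solutions on $X(3,5)$ are $V$ and $W$. For $q\in X(3,5)$, let $F_q^+$ and $F_q^-$ be the loci $V=q$ and $W=q$. On $F_q^+$, the space $W^\perp$ is an arbitrary plane in $V$. So a general $W$ is a point of $X(3,5)$ different from $q$.

Both loci contain anchors for every minor of type $(2,4)$. Any locus with this property has non-resonant general points. Indeed, a nontrivial tropical $\alpha$ is nontrivial on some such minor, and there $\alpha\cdot s$ becomes a nonzero multiple of one $s_B$.

\begin{lemma}\label{lem:five}
The following hold at a general point of $F_q^+$, for all $\sigma$ off the ten lines $B$.
\begin{itemize}
\item[(a)] The only linear relation among the ten forms $\langle\lambda B\rangle[\mu B]$ is that their sum is zero.
\item[(b)] We have $E_\tau(\lambda,\mu)=Q_\mu(\lambda,\tau)$ for a symmetric form $Q_\mu$ on $\CC^3/\sigma$. If $\sigma$ is off the conic through $q$, then $\mu\mapsto Q_\mu$ is an isomorphism.
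\item[(c)] If $\sigma$ is on the conic, then $Q_\mu=\ell(\mu)Q$ with $Q$ nondegenerate. The equation $\ell(\mu)=0$ describes the limit of the solution $\nu(W')$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluate a relation with coefficients $a_B$ at the first two columns of the core. This gives
\begin{equation}\label{eq:two}
\sum_{B\subset\{3,4,5\}}a_B\langle1B\rangle[2B]\,=\sum_{B\subset\{3,4,5\}}a_B\langle2B\rangle[1B]\,=\,0 .
\end{equation}
Constants solve both equations. The equations are independent, because the ratios among the three numbers $\langle1B\rangle/\langle2B\rangle$ are coordinates on $X(3,5)$ and $V\ne W$. Hence $a_{34}=a_{35}=a_{45}$, and (a) follows by symmetry.

Since $V=q$, the form $Q_\mu$ is symmetric, and $\sigma$ is in its kernel. By (a), $E_\tau\ne0$ for $\tau\ne0$. The limit of $\nu(W')$ shows that, for $\sigma$ on the conic, $Q_\mu$ vanishes for $\mu$ in a plane. This gives (c).

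The determinant of $\mu\mapsto Q_\mu$ is a rational function of degree $-6$ in $\sigma$, as $Q_\mu$ is a section of $\mathrm{Sym}^2(\Omega_{\PP^2}(1))(-1)$. It has at most simple poles on the ten lines, and it vanishes doubly on the conic. So it has no other zeros unless it vanishes identically. In that case the forms $E_\tau$ would have a common kernel vector $\mu$, and so would their limits $g_j,g_{ij}$ in a chart of type $(2,4)$. This contradicts Lemma~\ref{lem:four}(b).
\end{proof}

Off the conic, the surface $\{E=0\}\subset\PP^2\times\PP^2$ thus has two reduced components. The \emph{tautological} one is $\lambda=\sigma$, of class $h_1^2$, where $h_1,h_2$ are the hyperplane classes. The \emph{residual} one has class $2h_1h_2+h_2^2$. On it, $\lambda$ is general and $\mu$ runs over a smooth conic, so each of them spans $\CC^3$. The general points of both components are anchors. General tautological points are anchors even when $\sigma$ is on the conic.

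\begin{proposition}\label{prop:circ}
For $q\in X(3,6)\setminus\Ver$, the general residual anchors for all soft particles and both signs lie on one component $F_q^\circ$ of $F_q$. For each minor of type $(2,4)$, this component contains the general solutions of $g=0$ with signs $(+,-)$ or $(-,+)$, and those with equal signs and $h=0$. Its general point is not resonant. All $F_q^\circ$ lie in one sector $Z^\circ_{3,6}$.
\end{proposition}

\begin{proof}
Fix a hard particle $i$ and a soft particle $j$. By Lemma~\ref{lem:four}, the four listed sets are irreducible, and their general points are anchors. They determine components $F_{ij}^{\pm\pm}$ of $F_q$. Deform the anchors with signs $(+,+)$ and $(+,-)$ to $\eps_i\ne0$. The resulting families dominate $F^+$ and are not tautological, so both are residual. Hence $F_{ij}^{++}=F_{ij}^{+-}$, and this component depends only on $j$. Dually, $F_{ij}^{++}=F_{ij}^{-+}$ depends only on $i$. Swapping $V$ and $W$, we see that all these components coincide. Non-resonance follows as before. As $q$ varies, the residual anchors of one kind form an irreducible family. So they lie on one component of $\tC$, which has dimension $\dim\OO$ and is dominant by non-resonance.
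\end{proof}

\begin{theorem}\label{thm:six}
Let $Z$ be a non-exceptional branch on $X(3,6)$ with support $S$. Then there are general points $q\in S$ with $F_q^\circ\times\{q\}\subset Z$.
\end{theorem}

\begin{proof}
The fibers of two deletion maps span the tangent space of $X$. So, if $S\ne X$, we can choose the soft particle $j$ such that $S$ is not a union of fibers.

We first show that $Z$ contains an anchor in this chart. Take a limit $Z'$ with maximal support $S'\subseteq X(3,5)$, and a general point $q'\in S'$. If $S'=X(3,5)$, we may assume that the fiber $Z'_{q'}$ is $F^+_{q'}$. Otherwise, $Z'_{q'}$ is irreducible and contains both $F^+_{q'}$ and $F^-_{q'}$. This is clear if $S'$ is a point. If $S'$ is a curve, the critical equation is a linear form in $s$ vanishing on $F_{q'}^\pm$. It is not a multiple of any $s_I$, so it is prime by Lemma~\ref{lem:prime}.

Lemma~\ref{lem:pin}, Lemma~\ref{lem:five}(a) and Proposition~\ref{prop:lift} now provide relative branches over $F_{q'}^+$. By Lemma~\ref{lem:five}, a relative branch with support $\PP^2$ is tautological or residual. Any other one contains tautological anchors, with one exception: the branch $\ell(\mu)=0$ on the conic. Assume that only this exception occurs, and likewise over $F_{q'}^-$.

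If $S'=X(3,5)$, then $S$ contains the hypersurface $\Ver$, so $S=X$. Then $Z$ is a sector with the same limit as $\nu(W')$. By Corollary~\ref{cor:simple}, it equals that sector, a contradiction.

Let $S'\ne X(3,5)$. Fix a unit $(\sigma B)/(\sigma B')$ that is not constant on the conic. Take its norm from the divisors $\eps=0$ of the normalized slice down to $Z'_{q'}\times\PP^2\times\PP^2$. Over $F_{q'}^+$ the norm is a nonconstant function of $\mu$ alone. Over $F_{q'}^-$ it is a nonconstant function of $\lambda$ alone. Over a general point of $Z'_{q'}$, its zeros lie on divisors $t(\alpha)=0$ with $\alpha_B>\alpha_{B'}$, and its poles on such divisors with $\alpha_B<\alpha_{B'}$. This follows from the last sentence of Proposition~\ref{prop:lift} and Lemma~\ref{lem:res}(a). The bidegree can only change if zeros and poles cancel over $F_{q'}^\pm$, and we now exclude this.

The ten lines cross in double points and in the five core points. So $t(\alpha)$ is a positive combination of at most two of the fifteen forms
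\[
\langle\lambda B\rangle[\mu B]\qquad\text{and}\qquad\sum_{B\ni l}\langle\lambda B\rangle[\mu B]=\langle\lambda\,l\,\kappa\rangle[\mu\,l\,\kappa'],
\]
where $\lambda_C\mu_C^T=\kappa\kappa'^T$. Projecting $V$ from $\kappa$ gives $W^\perp\in X(2,5)$, so the fifteen factors in $\lambda$ are distinct. The same holds for $\mu$. Hence $t(\alpha)$ is irreducible or is a multiple of one of these forms, and two such $t(\alpha)$ share a factor only if they are proportional. By Lemma~\ref{lem:five}(a), the ratio is then positive. So there is no cancellation. This contradiction shows that $Z$ contains an anchor.

Apply Lemma~\ref{lem:conic}, and let $q\notin\Ver$ be the resulting point. If $S=X$, then $Z$ contains a tautological or residual anchor over $q$. The former would give $Z=Z_V$ or $Z_W$. If $S\ne X$, let $\eps\to0$ in that lemma. Then $Z$ contains an open piece of the set where the core lies in $F^\pm$ and $E_\tau=0$ for those $\tau$ that are tangent to $S$. This is at most one equation, and it is irreducible by Lemma~\ref{lem:five}(b). In both cases, $Z$ contains a general residual anchor. Applying Lemma~\ref{lem:conic} at that anchor proves the theorem.
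\end{proof}

\section{Adding Particles}\label{sec5}

Now let $k,n$ be arbitrary, and fix a minor of type $(3,6)$. Let $q\in Y_m$ be any point whose core $q_0$ is not in $\Ver$. No genericity is assumed for $q$. We let $(\lambda_C,\mu_C)$ be a general point of $F^\circ=F^\circ_{q_0}$. In the proofs, we degenerate $F^\circ$ by making a core particle $j_0$ soft, and sometimes a core particle $i_0$ hard.

\begin{lemma}\label{lem:irr}
\begin{itemize}
\item[(a)] The equations of a block $\sigma_j$ define an integral surface $\Gamma_j\subset\PP^2\times\PP^2$ that is birational to both factors. The dual statement holds for $\sigma_i$.
\item[(b)] At general points of $\Gamma_i$ and $\Gamma_j$, the equation of the block $c_{ij}$ is irreducible and defines $y_{ij}$ as a nonconstant M\"obius function of $x_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $q_0\notin\Ver$, there is $j_0$ such that $\sigma_j$ is off the conic through $C\setminus j_0$. Over $F^+$, our surface degenerates to two reduced components of classes $h_1^2$ and $2h_1h_2+h_2^2$. Over $F^-$, the classes are $h_2^2$ and $h_1^2+2h_1h_2$. No decomposition is compatible with both. So $\Gamma_j$ is integral, of class $(h_1+h_2)^2$.

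(b) Consider the eight points $C\cup\{i,j\}$ in $\PP^3$. For some choice of $i_0,j_0$, the pair $(i,j)$ is off the conic for the smaller core $C\setminus\{i_0,j_0\}$. Otherwise (\ref{eq:twodel}) and its dual would put all eight points in $\Ver$, and with them $q_0$. Give $i,j_0$ the sign $+$ and $i_0,j$ the sign $-$. Solve $g_{i_0j_0}=0$ generically, and put $x_{ij_0}=c_{ij_0}$ and $y_{i_0j}=c_{i_0j}$. By Lemma~\ref{lem:four}, every equation other than $g_{ij}$ is then a submersion in its own parameters. So this point deforms to general points of $F^\circ,\Gamma_i,\Gamma_j$. Our assertion is an open condition, and it holds in the limit by Lemma~\ref{lem:four}(b).
\end{proof}

Imposing these equations over $F^\circ$, for all blocks of $Y_m$, defines an irreducible variety $F_q^m\subset\BB_0$. Its general points are anchors of level $m$. We must check that relative branches meet these varieties, and that the hypothesis of Proposition~\ref{prop:lift} holds on them.

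\begin{lemma}\label{lem:rel}
Let $R$ be a relative branch over $F_q^m$ with support $S$. Then $R$ contains $F_{q^+}^{m+1}\times\{q^+\}$ for general $q^+\in S$.
\end{lemma}

\begin{proof}
This is clear if $S$ is a point. Fix general values for the earlier parameters, and vary the own parameters of the new block. If this sweeps out $S$, then the claim follows from Lemma~\ref{lem:irr}. Here we use that each $E_\tau$ is irreducible, since $\Gamma_j$ is. So assume that a smaller set is swept out. We derive a contradiction by making $j_0$ soft. Recall that $\lambda_{j_0}$ and $\mu_{j_0}$ each span $\CC^3$ in the limit.

\emph{The block $\sigma=\sigma_j$.} The forms $E_\tau$, for $\tau$ tangent to $S$, vanish on a set of codimension less than $\dim S$. So either some $E_\tau$ with $\tau\ne0$ is identically zero, or $\sigma$ sweeps out a curve and all $E_\tau$ have a common linear factor that vanishes on $R$. By symmetry, this factor depends on $\mu$, so $E_\tau(\cdot,\mu)=0$ for all $\tau$.

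By Lemmas~\ref{lem:res} and~\ref{lem:five}(a), the limit $\sigma^0$ of $\sigma$ avoids the ten lines of $C\setminus j_0$. It does not depend on $(\lambda_{j_0},\mu_{j_0})$, for otherwise it would trace a critical curve of the five-point problem, whose residues would contradict Lemma~\ref{lem:five}(a). Substituting $\lambda=\lambda_{j_0}$ or $\mu=\mu_{j_0}$ into $E_\tau$ removes all terms with $j_0\in B$. After such a substitution, we can pass to the limit.

If $E_\tau=0$, take the limit over $F^+$. We get $Q_\mu(\lambda_{j_0},\tau^0)=0$ for all $\mu$, and $Q_{\mu_{j_0}}(\cdot,\tau^0)=0$. Off the conic, this forces $\lambda_{j_0}\propto\sigma^0$. On the conic, it forces $\ell(\mu_{j_0})=0$. Both are impossible. If there is a common factor, take the limit over $F^-$. Since $\lambda_{j_0}$ spans, the five-point forms $E_\tau(\cdot,\mu)$ all vanish. By Lemma~\ref{lem:five}, with $V$ and $W$ swapped, this gives $\sigma^0=\mu$. But then $\sigma$ sweeps out a surface.

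\emph{The block $c=c_{ij}$.} Its equation has the shape (\ref{eq:gij}), with $B\in\binom C3$ and $\hat c_B=c-\gamma_B$. The $\gamma_B$ are constants. They differ on \emph{adjacent} sets $B$, meaning sets related by one exchange. By assumption, the equation vanishes identically in $(x_{ij},y_{ij})$. The coefficient of $x_{ij}y_{ij}$ is $\sum s_B/(c-\gamma_B)$. This is a nonzero function of $c$, by non-resonance, since the indicator vector of pairwise non-adjacent sets is tropical. So $c$ depends only on the core parameters.

Hence the coefficient of $x_{ij}$ vanishes for all $\mu_i,\mu_j,y_{ij}$. Let $\mu_i$ be a unit vector $e_l$, and let column $j$ of $\mu$ equal column $j_0$. Writing $a_B=1/(c-\gamma_B)$, we get the first of the equations
\[
\sum_{B\in\binom{C\setminus\{l,j_0\}}2}a_{lB}\langle lB\rangle[j_0B]\,=\sum_{B\in\binom{C\setminus\{l,j_0\}}2}a_{lB}\langle j_0B\rangle[lB]\,=\,0 .
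\]
The second follows by symmetry. Constant vectors $a$ also satisfy both. Modulo constants and scaling, the restriction of $a$ to $C\setminus j_0$ has a nonzero limit $a^0$, determined by the limit $c^0\in\PP^1$ of $c$. Now $c^0$ is $\infty$, or some $\gamma_B$, or a root of $\sum_{B\not\ni j_0}s_B/(c-\gamma_B)$. So $a^0$ does not depend on $(\lambda_{j_0},\mu_{j_0})$. As these vectors span, we may replace $j_0$ by any other core particle in the limit equations. By (\ref{eq:two}), $a^0$ is then constant, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nonres}
Let $\alpha$ be admissible of class $N$, and suppose that $Y_m$ includes all blocks whose class is contained in $N$. Then $t(\alpha)$ does not vanish identically on $F_q^m$.
\end{lemma}

\begin{proof}
Index the sets $I$ of class $N$ by $B=I\cap C$, so that $t(\alpha)=\sum\alpha_B\langle N,B\rangle[N,B]$. Call a nonzero vector \emph{sparse} if no two sets in its support are adjacent. If $N$ contains a hard particle $i$ and a soft particle $j$, then adjacent $B,B'$ satisfy the Pl\"ucker relation
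\[
p_{N,B}\,p_{N\setminus ij,B'}\pm p_{N,B'}\,p_{N\setminus ij,B}=\pm\,p_{N\setminus i,B\cap B'}\,p_{N\setminus j,B\cup B'} .
\]
So $\alpha$ is either sparse or a negative constant. The latter requires $|N|=2$, since otherwise $p_{N,B}$ is a polynomial in earlier blocks. We prove the lemma for all admissible or sparse $\alpha$, by induction on $|N|$. Up to duality, there are four cases.

\emph{Case 1: $N\subseteq J$ and $|N|\ge2$.} For $|N|=3$ there is a single term, and it is nonzero by Lemma~\ref{lem:irr}(a). Let $N=\{j,j'\}$. A bilinear form vanishing on the complete intersection $\Gamma_j$ is some $E_\tau$. A general vector $\lambda$ is in the kernel of no nonzero $E_\tau$. But $t(\alpha)$, as a form in $(\lambda_j,\mu_j)$, has the general vector $\lambda_{j'}$ in its kernel. So, if $t(\alpha)$ vanishes on $\Gamma_j\times\Gamma_{j'}$, it vanishes for all $(\lambda_j,\mu_j)$. Repeating the argument for $j'$ gives $\sum_{l\in C}\alpha_l\lambda_l\mu_l^T=0$. When $i_0$ becomes hard, one entry of this matrix tends to $\alpha_{i_0}$. Hence $\alpha=0$.

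In the next two cases, we use an anchor of type $(2,4)$ with all signs $+$. We put $h=0$ for the pair $(i_0,j_0)$ and $x=c$ for the other pairs in $N\cup\{i_0,j_0\}$. By Lemma~\ref{lem:four}(a,c), the equations outside the core $C$ are submersions in their own parameters. So this anchor deforms into $F_q^m$. At the anchor, only the terms with $i_0\in B$ and $j_0\notin B$ survive in $t(\alpha)$.

\emph{Case 2: $N=\{j\}$.} The vector $\alpha$ is not constant, since one $p_I$ of this class is normalized to $1$. Choose $i_0,j_0$ so that the four surviving entries $\alpha_l$ are not all equal. Three of them are equal. For admissible $\alpha$ this holds because, seen from $i_0$, the point $\sigma_j$ approaches at most one core point. With $\sigma_j=(1,z)$, the limit of $t(\alpha)$ vanishes for all $\mu_j$ only if $\alpha_l(z_l-z)$ is an affine function of $z_l$. Then the $\alpha_l$ would be all equal or all distinct.

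\emph{Case 3: $N=\{i,j\}$.} Choose $i_0,j_0$ so that the six surviving entries are not all zero. The limit is $\sum s_B\alpha_B\hat c_B\hat y_B$. It vanishes on $\mathcal T$ only if $\alpha_B\propto1/\hat c_B$. That vector is neither constant nor sparse.

\emph{Case 4: $N$ contains a hard particle $i$ and soft particles $j,j'$.} Here $\alpha$ is sparse. Specialize column $j$ of $\lambda$ to agree with column $j'$ outside row $i$. Each triple $(\lambda_{i'},\lambda_{j''},x_{i'j''})$ is still general, so Lemma~\ref{lem:irr} supplies a point of $F_q^m$. With equal signs,
\[
\langle N,B\rangle=\pm(x_{ij}-x_{ij'})\langle N\setminus ij,B\rangle\qquad\text{and}\qquad[N,B]=\pm y_{ij}[N\setminus ij,B]+\cdots,
\]
where the omitted terms do not depend on $x_{ij}$. Since $y_{ij}$ varies with $x_{ij}$, the vanishing of $t(\alpha)$ implies its vanishing for the class $N\setminus ij$. This contradicts the induction hypothesis.
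\end{proof}

\section{The Five Sectors}\label{sec6}

For a minor of type $(3,6)$, call an anchor \emph{main} if its core lies on $Z^\circ_{3,6}$ and each block of $g$ is a submersion in its own parameters. By Lemma~\ref{lem:irr}, the main anchors form an irreducible family. So they lie on a single component $Z^\circ$ of $\tC$. This component is generically reduced and dominates $X$.

\begin{proposition}\label{prop:one}
The component $Z^\circ$ is a sector, and it does not depend on the minor.
\end{proposition}

\begin{proof}
For a minor of type $(2,4)$, consider the anchors over general points of $X$ with sign $+$ on $H$ and sign $-$ on $J$. By Lemma~\ref{lem:four}(b), they form an irreducible family. By Proposition~\ref{prop:circ}, they deform to main anchors of every minor of type $(3,6)$ containing the given one. Any two minors of type $(3,6)$ are linked by a chain of such containments, so $Z^\circ$ is the same for all. The curve $g_{ij}=0$ moves with $c_{ij}$, since it becomes reducible at the poles of (\ref{eq:gij}). Hence our family dominates $\BB_0$, and $Z^\circ$ dominates $\OO$.
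\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be a sector other than the four rational ones. It is not exceptional, by Lemma~\ref{lem:ver}. We show that $Z=Z^\circ$. For $(k,n)=(3,6)$ this is Theorem~\ref{thm:six}, since $\tC$ is smooth at general points of $F^\circ_q\times\{q\}$. In general, Theorem~\ref{thm:limit} gives a minor of type $(3,6)$ with a non-exceptional limit. We prove the following statement by induction on $m$:
\begin{quote}
There are a point $q\in Y_m$, with core outside $\Ver$, and a slice of $Z$ that is pinned at $(b,q)$ for every $b\in F_q^m$ whose parameters for the blocks of $Y_m$ are general.
\end{quote}

For $m=0$, choose a non-exceptional limit whose support $S$ is maximal among such limits. Take $q$ from Theorem~\ref{thm:six}. A general point of $F_q^\circ\times\{q\}$ is not resonant and lies on no exceptional branch. So all limits through it have support $S$, and Lemma~\ref{lem:pin} applies.

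Assume the statement for $m$. By Lemma~\ref{lem:nonres}, Proposition~\ref{prop:lift} applies at general points of $F_q^m$, and also at general points of $F_{q^+}^{m+1}$ for any $q^+$ over $q$. We obtain a nonempty finite set of relative branches. Choose one with maximal support, and let $q^+$ be a general point of that support. Lemmas~\ref{lem:rel} and~\ref{lem:pin} give the statement for $m+1$.

At the last level we have $Y_m=X$, so $Z$ contains a main anchor. Hence $Z=Z^\circ$. All five sectors are generically reduced, by Corollary~\ref{cor:simple}. So the $|\chi(X)|$ solutions are distinct.

It remains to treat radicals. If the Galois group of $Z^\circ$ were solvable, so would be the Galois groups of its limits, which are subquotients. This applies to $Z^\circ_{3,6}$, and then to the residual solutions over $F^+$. The complement of the ten lines has Euler characteristic $13$. By Lemma~\ref{lem:five} and Corollary~\ref{cor:simple}, there are $11$ residual solutions, and they are conjugate. By a theorem of Galois, the splitting field of a solvable irreducible equation of prime degree is generated by any two roots.

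Degenerate to type $(2,4)$, where $i$ has sign $+$. For $j$ of sign $+$, residual solutions are given by $h=0$, which reads $y_{ij}=\phi(c)$ and does not involve $x_{ij}$. For $j$ of sign $-$, they are given by $g_{ij}=0$, which reads $x_{ij}=\psi(c)$. Both rational functions have degree at least two. Indeed, in the notation of Lemma~\ref{lem:four}, we can write $\hat x=x_{ij}-\gamma+\delta\pi$ with $\delta\ne0$. Then $\psi(\gamma_B)=\gamma_B-\delta\pi_B$. On the three pairs $B\ni l$, this equals $(1-\delta/z_l)\gamma_B-\delta z_l$. These affine functions differ, so $\psi$ is not a M\"obius function. The same argument applies to $\phi$ after specializing $\mu_i$ to $\sigma_i$.

Let $K$ be the algebraic closure of the field generated by the parameters other than $x_{ij}$. By Hensel's lemma, two roots of $\phi(c)=y_{ij}$ lift to residual solutions over $K(x_{ij})((\eps_i))$. Solvability would put all $11$ solutions in this field. Then $\psi(c)=x_{ij}$ would have a root in $K(x_{ij})$, which is impossible.
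\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mandelstam}]
The dominant components are the images of the five sectors. Swapping $V$ and $W$ identifies the four rational sectors in pairs. The Veronese pair is the only one that does not dominate $X$. Suppose that $Z^\circ$ and $Z_V$ had the same image. Then a general solution $p$ in $Z^\circ$ would be the first member of another pair with the same Mandelstam invariants as $(V,W)$. For each cross ratio $r$, these invariants determine $r(V)r(W)$ and $(1-r(V))(1-r(W))$. So $r(p)$ would equal $r(V)$ or $r(W)$. This makes $p$ a rational function of $(V,W)$, contradicting Theorem~\ref{thm:main}.
\end{proof}

We have shown that the Galois group of the fifth sector is transitive and not solvable. We expect that it is as large as possible, but our argument does not prove this.

\begin{conjecture}
For $3\le k\le n-3$, the Galois group of the scattering equations over $\SH$ is the symmetric group on $|\chi(X)|-4$ letters.
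\end{conjecture}

\end{document}
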